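# Exact bright solitons in the repulsive BEC with anisotropic short-range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plane bright solitons in a repulsive Bose–Einstein condensate (BEC) are studied in mean-field quantum hydrodynamics, with no expansion in the interaction radius. Every such soliton is supersonic and is in resonance with a Bogoliubov wave. A selection rule is proved for small amplitudes. It is governed by a Stokes constant, which is defined by a Volterra equation containing the pair potential. The constant is positive for Gaussian and Yukawa potentials, so the bright solitons predicted for them by the Korteweg–de Vries reduction are not exact solutions. Anisotropy can make the constant change sign with the direction of propagation. A smooth axially symmetric potential is constructed that is repulsive at every separation, has a stable Bogoliubov spectrum, and supports exact bright solitons in selected directions. This property persists under small changes of the potential and the concentration.

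*Keywords:* bright soliton, repulsive BEC, anisotropic interaction, embedded soliton, Stokes constant.

## I. Introduction

Attraction in a condensate produces bright solitons, while contact repulsion produces dark ones. A finite interaction radius can change this picture. Andreev and Kuz'menkov found a density hump on a repulsive background in the third order by the interaction radius [2]. Andreev extended this result to anisotropic potentials and obtained an inequality for the allowed directions of propagation [1]. These solitons are leading-order Korteweg–de Vries (KdV) approximations, and in Ref. [1] they occur only where the Bogoliubov spectrum is unstable.

Similar humps, called antidark solitons, follow from KdV reductions of nonlocal optical models [3], where resonant radiation is also known [4]. Exact antidark solitons are classified for a local quasilinear truncation of the nonlocal Gross–Pitaevskii equation [5]. The existence theory of Ref. [6] treats the untruncated equation, but concerns subsonic dark solitons.

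Solitons in resonance with linear waves are called embedded [7]. For a fifth-order KdV equation, whose profiles obey an ordinary differential equation, they branch from zeros of a Stokes constant [8, 9]. A Fourier-space argument proves their absence for some water waves with weak surface tension [10].

Here the existence of small bright solitons is studied for a general class of repulsive potentials, to all orders in the interaction radius. The KdV condition turns out to be insufficient, and an exact selection rule is derived in its place. The rule is then used to prove that anisotropic repulsion supports exact bright solitons on a stable background.

Three ideas are borrowed. Passing to a Volterra equation in the wavenumber follows the formal method of Akylas and Yang [11]. Removing the resonance by a solvability condition goes back to Beale [12]. Perturbing the KdV soliton in a convolution equation follows Friesecke and Pego [13].

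Sections II–IV present the model, its spectrum and the soliton equation. Section V gives the selection rule, and Sec. VI applies it. Section VII is a summary. The longer estimates are placed in the Appendices.

## II. Hydrodynamic equations to all orders in the interaction radius

The exact force field is $-\int\nabla U(\mathbf r-\mathbf r')\,n_2(\mathbf r,\mathbf r')\,d\mathbf r'$, where $n_2$ is the two-particle concentration. We adopt the mean-field closure $n_2=n(\mathbf r)n(\mathbf r')$ and make no further approximation. The potential is even and nonnegative, with $g=\int U\,d\mathbf r>0$.

Measure the concentration in units of its background value $n_0$, lengths in units of the interaction radius $r_0$, and velocities in units of $\sqrt{gn_0/m}$. Then $\int U\,d\mathbf r=1$ and

$$\partial_tn+\nabla\cdot(n\mathbf v)=0,\qquad(\partial_t+\mathbf v\cdot\nabla)\mathbf v=\nabla\Big(2b\frac{\triangle\sqrt n}{\sqrt n}-U*n\Big),\tag{1}$$

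where $b=\hbar^2/(4mgn_0r_0^2)$. This is the hydrodynamic form of the nonlocal Gross–Pitaevskii equation.

In the third order, the force in (1) has the form $n\,\partial^3n$, while Ref. [1] has $\partial^3n^2$. The numerical factors in the thresholds therefore differ. All results below refer to (1).

## III. Collective excitations

The Bogoliubov spectrum of (1) is

$$\omega^2=k^2\big(\hat U(\mathbf k)+bk^2\big).\tag{2}$$

Fix the direction $\mathbf e=(\sin\theta,0,\cos\theta)$. Let $W(x)$ be the integral of $U$ over the plane $\mathbf e\cdot\mathbf r=x$. It is an even probability distribution with transform $w(k)=\hat U(k\mathbf e)$. Define

$$\beta=\frac12\int x^2W\,dx-b,\qquad\mathcal E(k)=\frac{1-w(k)-bk^2}{\beta k^2},\qquad\mathcal E(0)=1.$$

The inequality $\beta>0$ is the counterpart of the soliton condition of Ref. [1]. Truncating $w$ after $k^2$ gives $\omega^2=k^2(1-\beta k^2)$, which is then unstable. The full spectrum (2) need not be.

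Two conditions are imposed.

**(a)** For some $\alpha>0$, the integral $\int e^{2\alpha|x|}W\,dx$ is finite and $kw'(k)$ is bounded for $|\mathrm{Im}\,k|\le\alpha$.

**(b)** $\beta>0$, and $\mathcal E$ has exactly one positive zero $k_0$, which is simple.

Condition (a) holds if $\int e^{2\alpha r}(U+|\mathbf r\cdot\nabla U|)\,d\mathbf r<\infty$. A repulsive contact term may be added.

Condition (b) follows from $\beta>0$ whenever $W$ is nonincreasing in $|x|$, and hence for every isotropic $U\ge0$. Indeed, such a $W$ is a mixture of uniform distributions. The function $(t-\sin t)/t^3$ has a negative derivative, because $3\sin t<t(2+\cos t)$ for $t>0$. Thus $\mathcal E$ falls strictly from $1$ to $-b/\beta$.

## IV. Plane solitons in an arbitrary direction

A *bright soliton* is a solution $n=1+\eta(x)$, $x=\mathbf e\cdot\mathbf r-ct$, with the fluid at rest at infinity. Here $\eta\in C^2\cap L^1$ is positive, nondecreasing to the left of its maximum and nonincreasing to the right. Symmetry is not assumed. The amplitude is $A=\max\eta$.

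Equations (1) give $v=c\eta/n$ and

$$2b\frac{(\sqrt n)''}{\sqrt n}+\frac{c^2}{2}\Big(1-\frac1{n^2}\Big)=V,\qquad V=W*\eta.\tag{3}$$

Multiplying by $n$, we find

$$b\eta''+c^2\eta-V=Q,\qquad Q=\eta V+\frac{b\eta'^2+c^2\eta^2}{2n}>0.\tag{4}$$

Integration of (4) gives $(c^2-1)\int\eta=\int Q$. Integration of (3), whose first term has a positive integral, gives $\int\eta>\frac{c^2}{2}\int\eta(2+\eta)/n^2$. Hence, at any amplitude,

$$1<c^2<\frac{2(1+A)^2}{2+A}.\tag{5}$$

Every bright soliton is supersonic, so its speed equals the phase speed of some Bogoliubov wave.

Now multiply (3) by $n^2$, differentiate, and divide by $n$. The result is quadratic in $\eta$:

$$(b\eta''+c^2\eta-V)'=Q'=V'\eta+2V\eta'.\tag{6}$$

For decaying solutions with $n>0$ these steps can be reversed. With $\eta=\int u(k)e^{ikx}dk$, Eq. (6) becomes

$$Du=\mathcal B(u,u),\qquad D(k)=c^2-w(k)-bk^2,\tag{7}$$

where

$$\mathcal B(u,v)(k)=\int_{\mathbb R}B(q,k-q)\,u(q)v(k-q)\,dq,\qquad B(q,p)=\frac{(q+2p)w(q)+(p+2q)w(p)}{2(p+q)}.$$

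The symbol $B$ equals $w(p)+w(q)$ minus one half of a divided difference of the odd function $kw(k)$. By (a) it is bounded and analytic in the strip. Moreover, $B=\frac32+O(|p|^2+|q|^2)$, and $|B|\le\frac32$ for real $p,q\ge0$.

## V. Selection rule for the bright solitons

### A. The Stokes constant

Put $K(k,\tau)=4\tau(1-\tau)B(k\tau,k-k\tau)$ and consider

$$\mathcal E(k)\phi(k)=\int_0^1K(k,\tau)\,\phi(k\tau)\phi(k-k\tau)\,d\tau,\qquad\phi=1+O(k^2).\tag{8}$$

Near $k=0$ this is a contraction in the norm $\sup|\phi-1|/k^2$, since $12\int_0^1\tau^3(1-\tau)\,d\tau=3/5$. Once $\phi$ is known on $[0,k_1]$, Eq. (8) is a linear Volterra equation on $[k_1,2k_1]$. So $\phi$ exists and is unique on $[0,k_0)$.

For $k>k_0/2$ we have

$$|\mathcal E\phi|(k)\le C+C\int_{k_0/2}^k(k-q)|\phi(q)|\,dq\le C+C\int_{k_0/2}^k|\mathcal E\phi|\,dq.$$

Gronwall's inequality bounds $\mathcal E\phi$. Dominated convergence then defines the *Stokes constant*

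$$S=\lim_{k\uparrow k_0}\mathcal E(k)\phi(k)=\int_0^1K(k_0,\tau)\,\phi(k_0\tau)\phi(k_0-k_0\tau)\,d\tau.\tag{9}$$

In the variable $k/k_0$, the iterations for $\mathcal E\phi$ converge uniformly under small changes of the data, including complex ones. Hence $S$ is continuous in $b$, and in $w$ under uniform convergence in a complex neighbourhood of $[0,k_0]$. It is also analytic in $\theta$.

### B. The rule

By (5), the speed of a small soliton can be written as

$$c^2=w(i\varepsilon)-b\varepsilon^2=1+\beta\varepsilon^2+O(\varepsilon^4).\tag{10}$$

**Selection rule.** *Let $\theta$ range over a compact interval on which (a) holds uniformly and (b) holds. There are $\varepsilon_0,A_0>0$ and a real function $\sigma(\varepsilon,\theta)$, defined for $0<\varepsilon<\varepsilon_0$ and continuous in $\theta$, with the following properties.*

1. *If $\sigma(\varepsilon,\theta)=0$, there is an even bright soliton with speed (10) and, uniformly in $x$,*
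$$\eta(x)=\beta\varepsilon^2\,\mathrm{sech}^2(\varepsilon x/2)\,\big(1+O(\varepsilon^2)\big).\tag{11}$$
2. *Every bright soliton with $A<A_0$ is a translate of one of these.*
3. *Uniformly in $\theta$, as $\varepsilon\to0$,*
$$\sigma=4\beta^2k_0^3\,e^{-\pi k_0/\varepsilon}\big(S(\theta)+o(1)\big).\tag{12}$$

Thus there are no small bright solitons in a direction where $S\ne0$. If $S$ changes sign at $\theta_*$, the intermediate value theorem gives a bright soliton for every small $\varepsilon$, at an angle $\theta(\varepsilon)\to\theta_*$.

Part 1 is proved next. Parts 3 and 2 are proved in Appendices A and B.

### C. Construction of the soliton

Write $D=\beta(k^2+\varepsilon^2)\mathcal E_\varepsilon(k)$, so that $\mathcal E_\varepsilon=\mathcal E+O(\varepsilon^2)$. After decreasing $\alpha$, the only zeros of $\mathcal E_\varepsilon$ in $|\mathrm{Im}\,k|\le\alpha$ are simple real zeros $\pm k_\varepsilon$, with $k_\varepsilon=k_0+O(\varepsilon^2)$.

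We work with bounded analytic functions on $\Sigma=\{|\mathrm{Im}\,k|<3\varepsilon/4\}$ that are even and real on the real axis. The norm $\|\cdot\|$ is the supremum. Define

$$\mathcal GH=\frac{H-H(k_\varepsilon)\chi}{D},\qquad\chi=e^{-(k^2-k_\varepsilon^2)^2/\varepsilon^2}.$$

Using the maximum principle in discs of radius $\varepsilon/2$ around $\pm k_\varepsilon$, we get

$$|\mathcal GH(k)|\le C\|H\|\,d(\mathrm{Re}\,k),\qquad d(q)=\frac{J(q)}{(\varepsilon+|q|)^2},\qquad J(q)=1+\frac1{\varepsilon+\big||q|-k_\varepsilon\big|}.\tag{13}$$

Note that $\sup d\le C\varepsilon^{-2}$ and $\int d\le C\varepsilon^{-1}$.

The KdV soliton $\eta_0=\beta\varepsilon^2\mathrm{sech}^2(\varepsilon x/2)$ has the transform $u_0=2\beta k/\sinh(\pi k/\varepsilon)$. It satisfies $\beta(k^2+\varepsilon^2)u_0=\frac32u_0*u_0$, and on $\Sigma$

$$|u_0(k)|\le\mu(|\mathrm{Re}\,k|),\qquad\mu(p)=4\beta(p+C\varepsilon)e^{-\pi p/\varepsilon}.$$

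We take $C\ge1$, so that $\mu$ decreases. The expansions of $B$ and $\mathcal E_\varepsilon$ at the origin bound the residual $H_0=\mathcal B(u_0,u_0)-Du_0$:

$$|H_0(k)|\le C(\varepsilon+|k|)^5e^{-\pi|\mathrm{Re}\,k|/\varepsilon}.\tag{14}$$

Seek $u=u_0+\mathcal GH$ with

$$H=H_0+2\mathcal B(u_0,\mathcal GH)+\mathcal B(\mathcal GH,\mathcal GH).\tag{15}$$

Then

$$Du=\mathcal B(u,u)-\sigma\chi,\qquad\sigma:=H(k_\varepsilon)=\mathcal B(u,u)(k_\varepsilon).\tag{16}$$

By (13), the last term of (15) is a bilinear map of norm at most $C\varepsilon^{-3}$.

In the variable $\xi=k/\varepsilon$, the linear term of (15) converges in operator norm to

$$T_0H=\frac{6\xi}{\sinh\pi\xi}*\frac{H}{1+\xi^2}.$$

Indeed, $\beta\varepsilon^2\mathcal G$ converges to multiplication by $(1+\xi^2)^{-1}$, the resonance contributing $O(\varepsilon)$. Also $B\to\frac32$ boundedly and locally uniformly, while $u_0$ decays exponentially in $\xi$.

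The operator $T_0$ widens the strip of analyticity and produces uniformly decaying functions, so it is compact. A solution of $H=T_0H$ corresponds to a decaying solution of $f-f''=3\,\mathrm{sech}^2(X/2)f$. The only such solutions are multiples of the derivative of $\mathrm{sech}^2(X/2)$. The kernel of $I-T_0$ is therefore spanned by

$$(1+\xi^2)\,\xi^2/\sinh\pi\xi.\tag{17}$$

This function is odd, so $I-T_0$ is invertible on even functions.

The contraction principle now gives a unique solution of (15) in a ball $\|H\|\le\delta_0\varepsilon^3$, with $\delta_0$ fixed. It satisfies $\|H\|\le C\varepsilon^5$. Uniqueness, Montel's theorem and dominated convergence show that $\sigma$ is continuous in $\theta$.

Suppose that $\sigma=0$. Then $u=u_0+H/D$ solves (7). Shifting the contours in (15) to $\mathrm{Im}\,q=\frac12\mathrm{Im}\,k$ continues $H$ to $|\mathrm{Im}\,k|\le5\varepsilon/4$. There $|H|\le C\varepsilon^5$, and Young's inequality gives $\int|H|\le C\varepsilon^6$ on each horizontal line.

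Move the inverse transform of $H/D$ to $\mathrm{Im}\,k=\pm5\varepsilon/4$. Only the pole at $\pm i\varepsilon$ is crossed, and we obtain

$$|\eta-\eta_0|\le C\varepsilon^4e^{-\varepsilon|x|},\qquad|\eta'-\eta_0'|+|\eta''-\eta_0''|\le C\varepsilon^5e^{-\varepsilon|x|}.$$

This gives (11) and $\eta>0$. It also gives $\eta''<0$ for $|x|\le1/\varepsilon$ and $\eta'<0$ for $x\ge1/\varepsilon$. Hence $\eta$ is a bright soliton, and part 1 is proved.

## VI. Bright solitons in the repulsive BEC

### A. Potentials with a positive Fourier transform

**If $w\ge0$ on $[0,k_0]$, then $S>0$, and there are no small bright solitons.**

In this case $K\ge0$. Also $K>0$ for small $\tau>0$, because $B(0,k)=1+w(k)/2$. The right side of (8) is then positive at a first zero of $\phi$, so $\phi$ has no zero. Equation (9) gives $S>0$.

This applies, whenever $\beta>0$, to Gaussian potentials of any anisotropy and to the Yukawa potential, with or without contact repulsion. The Yukawa case has $W=\frac12e^{-|x|}$, which is the kernel of the optical model [3]. The obstruction (12) is exponentially small, so the result is compatible with the undistorted short-distance propagation reported there.

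### B. Anisotropic case

**Main result.** *Let $b=1/16$. There is a smooth, even, axially symmetric potential with Gaussian decay and the following properties.*

1. *It is repulsive everywhere: $U>0$, and $\mathbf r\cdot\nabla U<0$ for $\mathbf r\ne0$.*
2. *The spectrum is stable: $\omega^2(\mathbf k)>0$ for all $\mathbf k\ne0$.*
3. *There is $\theta_*\in(0,\pi/3)$ such that, for every sufficiently small $\varepsilon$, Eq. (1) has an exact bright soliton (11) propagating at an angle $\theta(\varepsilon)$. This angle tends to $\theta_*$ as $\varepsilon\to0$.*
4. *For all but finitely many $\theta\in[0,\pi/3]$, there is no bright soliton of sufficiently small amplitude.*

*Properties 2–4 persist under small changes of $b$. They also persist under changes of the even potential $U\ge0$ that are small in the norm $\int e^{r}(|U|+|\mathbf r\cdot\nabla U|)\,d\mathbf r$.*

The idea is that a uniformly filled double cone has the profile $W\propto x^2$ along its axis. A radially repulsive potential can therefore have a planar kernel that grows with distance, which isotropy forbids.

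Consider first an infinitely thin double cone. Along its axis,

$$W_*(x)=\tfrac32x^2\quad(|x|\le1),\qquad w_*(k)=\frac{3\big[(k^2-2)\sin k+2k\cos k\big]}{k^3}.\tag{18}$$

At the angle $\theta$ the transform is $w_*(k\cos\theta)$. Rescaling $k$ leaves (8) and $S$ unchanged and replaces $b$ by $b/\cos^2\theta$. The range $0\le\theta\le\pi/3$ thus corresponds to $1/16\le b\le1/4$ in the kernel (18).

Condition (b) holds in this range. We have $\beta=3/10-b>0$. The function $(1-w_*)/k^2$ has a negative derivative on $(0,2\pi)$, as does each $(1-\cos kx)/k^2$ with $0<|x|\le1$. For $k\ge2\pi$ it is less than $1/16$.

Appendix C proves that

$$w_*>0\ \text{ on }[0,2],\qquad w_*(k)+k^2/16>0\ \text{ for all real }k,\qquad S<0\ \text{ for }b=1/16.\tag{19}$$

For $b=1/4$, the first inequality gives $k_0<2$, so $S>0$ by Sec. VI A. Consequently $S(0)<0<S(\pi/3)$.

It remains to smooth the cone. Let $f_\delta$ be smooth and nonincreasing, equal to $1$ on $[0,1-\delta]$ and to $0$ on $[1,\infty)$. With $\vartheta$ the polar angle, put

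$$\tilde U_\delta=f_\delta\big(r/R_\delta(\vartheta)\big),\qquad R_\delta=\delta+f_\delta(\delta^{-1}\sin\vartheta),\qquad U_\delta=\frac{(1-\delta)\tilde U_\delta}{\int\tilde U_\delta\,d\mathbf r}+\frac{\delta\,e^{-r^2}}{\pi^{3/2}}.$$

This potential is smooth and satisfies (a) and property 1. The two cones have volume of order $\delta^2$, and the rest of the support of $\tilde U_\delta$ has volume $O(\delta^3)$. Hence $\hat U_\delta(\mathbf k)\to w_*(k_z)$ locally uniformly in $\mathbb C^3$.

Since $|\hat U_\delta|\le1$ for real $\mathbf k$, stability and condition (b) need checking only on a bounded set of wave vectors. Both therefore hold for small $\delta$, by (19) and the convergence. The inequalities $S(0)<0<S(\pi/3)$ persist by continuity.

The analytic function $S(\theta)$ then has finitely many zeros in $[0,\pi/3]$ and changes sign at one of them. The selection rule gives properties 3 and 4. The same continuity argument gives the final assertion.

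## VII. Conclusion

Exact bright solitons have been shown to exist in a one-component condensate with purely repulsive forces and a stable Bogoliubov spectrum. The instability that accompanies them in the third-order model is therefore not a necessary feature.

The KdV condition alone does not ensure existence. Small bright solitons require a zero of the Stokes constant, which involves $\hat U$ on the whole interval $[0,k_0]$. Such zeros are absent for Gaussian and Yukawa repulsion. With anisotropy, the direction of propagation supplies the parameter needed to reach one.

The selection rule concerns small plane solitons with a single hump in the mean-field model. Their dynamical stability is not studied here. The example is strongly anisotropic and is not proposed as a lanthanide potential. Whether an isotropic repulsive potential with a sign-changing transform can have $S=0$ is left open.

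## Appendix A: Asymptotics of $\sigma$

**Weighted bound.** Let $\lambda$ be large and $\gamma=\pi/\varepsilon-\lambda$. For $0\le L\le k_\varepsilon$ define

$$M(t)=(2\varepsilon+t)^{9/2}e^{-\gamma t},\qquad M_L(q)=M(\min(|q|,L)),\qquad N(L)=\sup_{k\in\Sigma}\frac{|H(k)|}{M_L(\mathrm{Re}\,k)}.$$

In this step the constants $C$ do not depend on $\lambda$ or $L$, and $\varepsilon$ is taken small after $\lambda$ is fixed. Logarithmic differentiation shows that $M$ and $Md$ decrease on $[0,k_\varepsilon]$. As in (13), the function $y=\mathcal GH$ obeys

$$|y|\le CNM_Ld,\qquad\int M_Ld\le C\varepsilon^{7/2}.$$

Fix $k\in\Sigma$ with $\kappa=\mathrm{Re}\,k\ge0$, and put $t=\min(\kappa,L)$. Let $R$ be a large constant. If $t\le R\varepsilon$, the bound $\|H\|\le C\varepsilon^5$ gives $|H|\le C_R\varepsilon^{1/2}M(t)$. For $t>R\varepsilon$ we estimate the three terms of (15).

*Residual.* By (14), $|H_0|\le C\lambda^{-1/2}M(t)$.

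*Linear term.* This is $2\int B\,y(q)u_0(k-q)\,dq$.

- The range $q<0$ contributes at most $C\mu(t)N\varepsilon^{7/2}\le CR^{-7/2}NM(t)$.
- On $q>t$ we have $|y|\le CNM(t)(t^{-2}+\varepsilon^{-1})$. Since $\int\mu\le C\varepsilon^2$, the contribution is at most $C(R^{-2}+\varepsilon)NM(t)$.
- On $0\le q\le t$ we use $|B|\le\frac32+C\varepsilon$ and $\mu(\kappa-q)\le\mu(t-q)$.

In the last range, let $\delta$ be a small constant. If $t\le\delta$, then $|y(q)|\le(1+C\delta^2)\beta^{-1}N(q+C\varepsilon)^{5/2}e^{-\gamma q}$. The contribution is at most

$$(12+C\delta^2)Ne^{-\gamma t}\int_0^t(t-q+C\varepsilon)(q+C\varepsilon)^{5/2}dq\le\Big(\frac{16}{21}+C\delta^2+\frac CR\Big)NM(t).$$

If $t\ge\delta$, use

$$(\varepsilon+t-q)J(q)\le C\qquad(0\le q\le t\le k_\varepsilon).\tag{A1}$$

Together with the factor $e^{-\lambda(t-q)}$, this bounds the contribution by $C_\delta\lambda^{-1}NM(t)$.

Choose $\delta$ and $R$ first, and then $\lambda$. The whole linear term is at most $\frac78NM(t)$.

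*Quadratic term.* Where $|q|\ge t$ or $|\kappa-q|\ge t$, the contribution is at most $CN^2M(t)\,\varepsilon^{-2}\varepsilon^{7/2}$. Elsewhere both $q$ and $\kappa-q$ lie in $(0,t)$. Monotonicity of $Md$ then gives the bound

$$CN^2e^{-\gamma t}\int_0^t(\varepsilon+q)^{5/2}(\varepsilon+t-q)^{5/2}J(q)J(t-q)\,dq\le CN^2M(t).$$

Here $J\le C$ is used if $t\le k_0/2$, and (A1) otherwise.

Altogether,

$$N(L)\le C\lambda^{-1/2}+\tfrac78N(L)+CN(L)^2.$$

The function $N(L)$ is continuous and $N(0)\le C\varepsilon^{1/2}$. For large $\lambda$ it therefore stays below $C\lambda^{-1/2}$ up to $L=k_\varepsilon$. We now fix such a $\lambda$.

**Passage to the limit.** Put $\phi_\varepsilon(k)=e^{\pi k/\varepsilon}u(k)/(4\beta k)$. For $0<k\le k_\varepsilon$, the bound just proved gives

$$|k\phi_\varepsilon(k)-k|\le C\varepsilon+C(\varepsilon+k)^{5/2}J(k),\qquad\sup_{|q|\ge k}|u(q)|\le C\varepsilon^{-1}e^{-\pi k/\varepsilon}.\tag{A2}$$

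Also $\int|u|\le C\varepsilon^2$. The part of $\mathcal B(u,u)(k)$ with $q\notin[0,k]$ is therefore $O(\varepsilon e^{-\pi k/\varepsilon})$, and

$$e^{\pi k/\varepsilon}\mathcal B(u,u)(k)=4\beta^2k^3\int_0^1K(k,\tau)\,\phi_\varepsilon(k\tau)\phi_\varepsilon(k-k\tau)\,d\tau+O(\varepsilon).\tag{A3}$$

By (A1) and (A2), the integrand is bounded by $C/k^2$, including at $k=k_\varepsilon$. In view of (16), $\phi_\varepsilon$ satisfies (8) up to $o(1)$ for $k$ in compact subsets of $(0,k_0)$.

Take any sequence with $\varepsilon\to0$ and convergent angles. Let $\phi$ and $k_0$ belong to the limiting angle, and set

$$\Delta(k)=\limsup|\phi_\varepsilon(kk_\varepsilon/k_0)-\phi(k)|.$$

By (A2), $\Delta$ is locally bounded on $[0,k_0)$ and is $O(k^{3/2})$ at zero. Fatou's lemma gives

$$\mathcal E(k)\Delta(k)\le6\int_0^1\tau(1-\tau)\,\big(2|\phi|+\Delta\big)(k-k\tau)\;\Delta(k\tau)\,d\tau.$$

Since $12\int_0^1\tau^{5/2}(1-\tau)\,d\tau=16/21<1$, the function $\Delta$ vanishes near zero. By Gronwall's inequality it vanishes on $[0,k_0)$.

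Dominated convergence in (A3) at $k=k_\varepsilon$ now gives (12), because $k_\varepsilon-k_0=O(\varepsilon^2)$ uniformly in $\theta$.

## Appendix B: Classification of the small bright solitons

Consider any sequence of bright solitons with $A\to0$, each with its maximum at $x=0$. By (5) and (10), $\varepsilon\le C\sqrt A$.

We have $V\le A$ and $\int|V'|\le2A$. Hence (6) gives, for $x\ge0$,

$$0<Q(x)\le\int_x^\infty|Q'|\le4A\eta(x).\tag{B1}$$

The mirror statement holds for $x\le0$, here and below.

Decompose

$$\frac1D=\frac{a_1}{k^2+\varepsilon^2}+\frac{a_2}{k^2-k_\varepsilon^2}+\hat G(k).$$

Here $a_1=\beta^{-1}+o(1)$ and $a_2$ is bounded. The remainder $\hat G$ is analytic and uniformly $O((1+|k|)^{-2})$ in $|\mathrm{Im}\,k|\le\alpha$, so $|G(x)|\le Ce^{-\alpha|x|}$.

Equation (4) implies $\hat Q(\pm k_\varepsilon)=0$. Therefore

$$\eta=P+G*Q-\frac{a_2}{k_\varepsilon}\int_x^\infty\sin k_\varepsilon(x'-x)\,Q(x')\,dx',\qquad P=\frac{a_1}{2\varepsilon}e^{-\varepsilon|x|}*Q.$$

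Indeed, the difference of the two sides tends to zero at infinity and has its spectrum in $\{\pm k_\varepsilon\}$.

Integration by parts and (B1) give

$$|\eta-P|\le CA\big(\eta+e^{-\alpha|x|}*\eta\big).$$

Since $|P'|\le\varepsilon P$, we have $e^{-\alpha|x|}*P\le CP$. Iterating the inequality yields $\eta=P(1+O(A))$. It follows that $V=\eta(1+o(1))$ uniformly in $x$. As $\eta'$ has one sign on each half-line,

$$Q=V\eta-\int_x^\infty V\eta'=\tfrac32\eta^2(1+o(1)).$$

The function $Y(X)=P(X/\varepsilon)/(\beta\varepsilon^2)$ thus satisfies

$$Y-Y''=\big(\tfrac32+o(1)\big)Y^2,\qquad|Y'|\le Y.$$

The convolution formula for $P$ gives $Y\ge C^{-1}Y^2$, so $Y$ is uniformly bounded. Its maximum is at least $\frac23-o(1)$.

Translate so that $Y(0)=1/3$. Every subsequential limit is a positive, bounded, nonconstant solution of $Y-Y''=\frac32Y^2$, and it is monotone or has a single hump. The phase plane leaves only translates of $\mathrm{sech}^2(X/2)$.

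Because $\eta$ has a single hump, $Y$ is uniformly small outside a fixed interval. There $Y''\ge0.81Y$, so $Y\le Ce^{-0.9|X|}$ by comparison.

Now choose the origin so that $\int xQ\,dx=0$, and put $H=\hat Q/2\pi-Du_0$. The convergence and decay of $Y$ give

$$\|H\|=o(\varepsilon^3),\qquad H'(0)=0,\qquad H(\pm k_\varepsilon)=0.$$

Moreover, $u=u_0+H/D$, and $H$ solves (15). Its odd part obeys

$$H_{\rm o}=2\mathcal B\big(u_0+H_{\rm e}/D,\;H_{\rm o}/D\big),$$

where $H_{\rm e}$ is the even part. Hence $\|(I-T_0)H_{\rm o}\|=o(1)\|H_{\rm o}\|$.

The function (17) has a nonzero derivative at the origin. The Fredholm operator $I-T_0$ is therefore bounded below on the subspace $H'(0)=0$, and $H_{\rm o}=0$. By uniqueness, $H$ is the solution constructed in Sec. V C, and $\sigma=H(k_\varepsilon)=0$. This proves part 2.

## Appendix C: Proof of the inequalities (19)

Here $w=w_*$, $b=1/16$ and $\beta=19/80$. All decimals are rounded values of the displayed elementary functions and polynomials.

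**Shape of $w$ and stability.** We have

$$kw'=3(\cos k-w),\qquad k^4w'=-3\int_0^kt^3\sin t\,dt,\qquad k^5w''=-3\int_0^kt^4\cos t\,dt.$$

Since $\cos3.8=-0.791<w(3.8)=-0.745$, the function $w$ decreases on $[0,3.8]$. For $k\ge3.8$ we have $|w|\le3\sqrt{k^4+4}/k^3<0.8$. Thus $w>-0.8$ everywhere. Also $w(2)=0.058$, so $w>0$ on $[0,2]$.

Since $w''(2)=0.058>0$, the function $w$ is convex on $[2,4]$. There $F=w+k^2/16$ has $F''\ge1/8$, and so

$$F\ge F(\pi)-4F'(\pi)^2=0.0089-0.0013>0.$$

Outside $[2,4]$ the preceding bounds already give $F>0$.

Finally, $w(3.7)<0$ and $w(4.91)=-0.5005$ show that $3.7<k_0<4.91$.

**Sign of the kernel.** Let $k\le4.91$ and $\tau=\frac12+z$. Then $K=(1-4z^2)B$, where

$$2B=(\tfrac32-z)\,w(k\tau)+(\tfrac32+z)\,w(k-k\tau).$$

For $|z|\ge\frac14$, the value $w(1.23)>0.58$ gives $2B\ge-\frac54(0.8)+\frac74(0.58)>0$.

For $|z|\le\frac14$, both arguments of $w$ are below $3.7$, so $B$ decreases with $k$. Put $a=k/2$. Taylor's formula with $|w'''|\le\frac12$ and $|w^{(4)}|\le\frac37$ gives

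$$B\ge\tfrac32w(a)+\big[42(w(a)-\cos a)-9a\sin a\big]z^2-\big(\tfrac37a^4+\tfrac23a^3\big)z^4.$$

At $k=3.7$ this is at least $0.24+2.4z^2-9.3z^4>0$. At $k=4.91$ it is at least $-0.38+7.87z^2-25.5z^4\ge-0.38(1-16z^2)$.

Consequently $K\ge0$ for $k\le3.7$. For $k\le k_0$, the negative part $K_-$ is supported in $|z|\le\frac14$, and

$$\int_0^1K_-\,\big(\tau^2+(1-\tau)^2\big)\,d\tau\le\frac{0.38}{2}\int_{-1/4}^{1/4}(1-16z^2)\,dz=\frac{0.38}{6}.\tag{C1}$$

**Two integrals.** Put $s=k^2$ and

$$\Lambda=\int_0^1K\,d\tau,\qquad\Lambda_2=\int_0^1K\,\big(\tau^2+(1-\tau)^2\big)\,d\tau.$$

By symmetry, $K$ may be replaced here by $4\tau(1-\tau)(2-\tau)\,w(k\tau)$. With

$$c_j=\frac{3}{(2j+3)(2j)!},\qquad\nu_j=\frac{4(j+6)}{(j+2)(j+3)(j+4)},$$

the series are

$$\mathcal E=1+\frac{80}{19}\sum_{j\ge1}c_{j+1}(-s)^j,\qquad\Lambda=\sum_{j\ge0}c_j\nu_{2j}(-s)^j,\qquad\Lambda_2=\sum_{j\ge0}c_j(\nu_{2j}-2\nu_{2j+1}+2\nu_{2j+2})(-s)^j.$$

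Up to an additive constant, each is a positive mixture of cosines. Each truncation error therefore has the sign of the first omitted term and is no larger than it.

Keeping terms through $s^6$ in $\mathcal E-\Lambda$, and through $s^4$ in $\mathcal E-\Lambda_2$, gives

$$|(\mathcal E-\Lambda)/s-p_1|\le5\cdot10^{-5}\quad(s\le24.11),\qquad|\mathcal E-\Lambda_2-p_2|\le3\cdot10^{-3}\quad(s\le13.69),$$

where

$$p_1=4.812\cdot10^{-3}-1.7653\cdot10^{-4}s+2.384\cdot10^{-6}s^2-1.92\cdot10^{-8}s^3,$$

$$p_2=0.4-0.026617s+5.604\cdot10^{-4}s^2-6.97\cdot10^{-6}s^3.$$

Both $p_1$ and $p_2/40-p_1$ decrease, since their derivatives have negative discriminants. We have $p_1(24.11)>1.67\cdot10^{-3}$ and $(p_2/40-p_1)(13.69)>2.7\cdot10^{-4}$. Hence

$$\mathcal E-\Lambda\ge1.62\cdot10^{-3}k^2\qquad(k\le k_0),\tag{C2}$$

$$\mathcal E-\Lambda+\frac{k^2}{40}\Lambda_2<\frac{k^2}{40}\,\mathcal E\qquad(0<k\le3.7).\tag{C3}$$

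**Sign of $S$.** For $\psi=1-\phi$, Eq. (8) reads

$$\mathcal E\psi=\mathcal E-\Lambda+\int_0^1K\,\big[1-\phi(k\tau)\phi(k-k\tau)\big]\,d\tau.\tag{C4}$$

First let $k\le3.7$, so that $K\ge0$. If $0\le\psi(q)\le q^2/40$ on $[0,k]$, the bracket lies between $0$ and $\frac{k^2}{40}(\tau^2+(1-\tau)^2)$. Then (C2) and (C3) return the strict inequalities $0<\psi(k)<k^2/40$. These bounds hold near zero, because the iteration started from $\phi=1$ preserves them. By continuity they hold up to $k=3.7$.

Now let $3.7\le k<k_0$, and suppose that $\psi\ge0$ on $[0,k]$. One of the two arguments is at most $k/2$, where $0<\phi\le1$. The bracket in (C4) is therefore nonnegative. Where $K<0$, both arguments are below $3.7$, so the preceding upper bound on the bracket applies. Equations (C1) and (C2) give

$$\mathcal E\psi\ge\Big(1.62\cdot10^{-3}-\frac{0.38}{240}\Big)k^2>3\cdot10^{-5}k^2.$$

By continuity this inequality holds up to $k_0$. Since $\mathcal E(k_0)=0$,

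$$S=\lim_{k\uparrow k_0}(\mathcal E-\mathcal E\psi)\le-3\cdot10^{-5}k_0^2<0.$$

This completes the proof of (19).
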